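\documentclass{article}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\tw}{\operatorname{tw}}
\newcommand{\ltw}{\operatorname{ltw}}
\newcommand{\sus}[1]{\paragraph{#1.}}

\begin{document}
\title{\large\bfseries Local tree-width and excluded minors:\\
a short proof of the decomposition theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  A class of graphs has \emph{linear local tree-width} if its balls of
  radius $r$ have tree-width $O(r)$. Grohe proved that a graph with an
  excluded minor is a tree of pieces from which boundedly many
  vertices can be deleted so that all minors of what is left have
  linear local tree-width.

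  We give a short proof in which surfaces, vortices, and minors are
  handled by a single construction. Like the earlier proofs, it starts
  from the structure theorem of Robertson and Seymour. Beyond that it
  needs only a triangulation and Euler's formula, and it yields
  explicit bounds.
\end{abstract}

\section{Introduction}
A planar graph of radius $r$ has tree-width $O(r)$ \cite{GMIII}. This
fact underlies Baker's approximation schemes \cite{bak}, and Eppstein
\cite{epp} extended it to every fixed surface. It fails for graphs
with an arbitrary excluded minor, as a grid with one dominating vertex
shows. Grohe \cite{gro} found the right substitute: such graphs have
tree-decompositions whose torsos, after the deletion of boundedly many
vertices, satisfy a linear bound, and so do all their minors. The
precise statement is Theorem~\ref{theo:main}.

All proofs known to us begin with Robertson and Seymour's structure
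theorem \cite{GMXVI}. It reduces the problem to \emph{almost
embeddable} graphs, which are drawn in a surface except for some
subgraphs of small path-width, the \emph{vortices}, attached along the
boundary. One then has to bound the local tree-width of every
\emph{minor} of such a graph. This takes care, because contractions
shorten distances and may merge far-apart vertices of the vortices.

Grohe does it in three stages. He quotes Eppstein's theorem, adds the
vortices one at a time by induction, and finally classifies the
contracted edges and estimates how far they distort distances
\cite[Propositions 3.5, 3.8, 3.9]{gro}. Dujmovi\'c, Morin, and Wood
\cite{dmw} give a direct alternative to the first two stages: almost
embeddable graphs have bounded layered tree-width. As they point out,
however, this parameter is not minor-monotone. Another route is to
show that almost embeddable graphs exclude an apex graph
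\cite[Lemma~B.1]{clpp}, and then to use that graphs excluding an apex
graph have linear local tree-width \cite{dh}. Hendrey and Wood
\cite{hw} have a short proof of the latter, but it rests on the linear
grid theorem for graphs with an excluded minor.

Our proof has one stage, and no edge is ever contracted. We lift a
breadth-first search tree of the \emph{minor} to the original graph
and cut it wherever it meets the boundary of the surface. What is left
in the surface is a forest. A path in this forest may be long, but it
visits only the branch sets of one shortest path of the minor, and it
can meet a vortex only at its root. The dual of the forest is a tree
up to a bounded number of edges, and this tree carries the required
decomposition. No induction over vortices, comparison of distances,
grid theorem, or earlier result on local tree-width is needed.

Two of the ingredients are old. Decomposing a surface along a spanning
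tree and its dual goes back to \cite{lt,GMIII,epp}. Our
Lemma~\ref{lem:forest} is the version in \cite{dmw}, adapted to a
forest rooted at the whole boundary. Replacing a boundary vertex by
its block of the vortex is the idea of \cite[Lemma~2.2]{gro}. What we
add is the choice of the forest, which makes minors no harder to treat
than the graph itself.

Let us be clear about what is not achieved. Grohe asked for a proof
that avoids the structure theorem, and we do not have one. We quote
that deep theorem, as he does. The simplification concerns the entire
remainder of the proof, which is given here in full.

Section~\ref{sec:prel} fixes the notation. Section~\ref{sec:ltw}
contains the construction, and Section~\ref{sec:min} derives the
decomposition theorem from it.

\section{Preliminaries}\label{sec:prel}
Graphs are finite and simple. We write $V^G$ and $E^G$ for the vertex
set and edge set of $G$, and $\langle X\rangle$ for the subgraph
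induced on $X$. A vertex set is \emph{connected} if it induces a
non-empty connected subgraph. Two vertex sets \emph{touch} if they
share a vertex or are joined by an edge.

\sus{Graph minors}
A graph $H$ is a \emph{minor} of $G$, written $H\preceq G$, if there
are pairwise disjoint connected sets $h(x)\subseteq V^G$, for
$x\in V^H$, such that $h(x)$ and $h(y)$ touch whenever $xy\in E^H$.
These are the \emph{branch sets}. A class of graphs has an
\emph{excluded minor} if, for some $n$, none of its members has $K_n$
as a minor.

\sus{Tree-decompositions}
A \emph{tree-decomposition} of $G$ consists of a tree $T$ and
\emph{blocks} $B_t\subseteq V^G$, for $t\in V^T$, such that every edge
of $G$ has both ends in some block and, for every vertex $v$, the set
$\{t\mid v\in B_t\}$ is connected in $T$. Its \emph{width} is
$\max_t|B_t|-1$, and $\tw(G)$ is the least possible width. If $T$ is a
path we speak of a \emph{path-decomposition}. The \emph{torso} at $t$
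arises from $\langle B_t\rangle$ by making $B_t\cap B_s$ a clique for
every neighbor $s$ of $t$. A tree-decomposition is \emph{over} a class
if all its torsos lie in that class.

The following observation is folklore.

\begin{lem}\label{lem:transfer}
  Let $\Delta$ and $H$ be graphs, and let $U_x\subseteq V^\Delta$, for
  $x\in V^H$, be connected sets, not necessarily disjoint, such that
  $U_x$ and $U_y$ touch whenever $xy\in E^H$. If the blocks $B_t$ form
  a tree-decomposition of $\Delta$, then the blocks
  $\{x\mid U_x\cap B_t\neq\emptyset\}$ form one of $H$.
\end{lem}

\begin{proof}
The nodes whose blocks meet a given connected set form a subtree, and
two sets that touch meet a common block.
\end{proof}

\sus{Surfaces}
A \emph{surface} $S$ is a compact connected $2$-manifold, possibly
with boundary. We put $\gamma(S):=2-\chi(S)$, where $\chi$ is the
Euler characteristic. Thus $\gamma(S)$ is the Euler genus plus the
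number of boundary cycles. Triangulations are simplicial, and we
identify them with their graphs. A vertex or edge is \emph{interior}
if it is not contained in the boundary. We use the standard fact that
a graph drawn in $S$, meeting the boundary only in vertices, becomes a
subgraph of a triangulation of $S$ when its edges are suitably
subdivided.

\section{Local tree-width}\label{sec:ltw}
Let $N_r(v)$ be the set of vertices at distance at most $r$ from $v$.
The \emph{local tree-width} of $G$ is the function
\[
\ltw^G(r):=\max\big\{\tw(\langle N_r(v)\rangle)\;\big|\;v\in V^G\big\}.
\]

\sus{Forests in a surface}
A \emph{boundary forest} of a triangulation is a spanning forest, with
one root in each component, such that every boundary vertex is a root
and at most one interior vertex is a root. The \emph{root path} of a
vertex is the vertex set of the path in the forest from that vertex to
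its root.

\begin{lem}\label{lem:forest}
  Let $F$ be a boundary forest of a triangulation $\Delta$ of $S$.
  Then $\Delta$ has a tree-decomposition in which every block is a
  union of at most $2\gamma(S)+3$ root paths.
\end{lem}

\begin{proof}
Let $D$ be the graph whose vertices are the triangles of $\Delta$, two
being adjacent if they share an edge that is not in $F$. We say that
the edge of $D$ \emph{crosses} this shared edge. For $v\in V^\Delta$,
let $F_v$ consist of $v$ and its descendants in $F$. Let
$D_v\subseteq D$ consist of the triangles with a corner in $F_v$ and
the edges that cross an edge with an end in $F_v$.

We claim that $D_v$ is connected. By induction from the leaves, we may
assume that $D_w\subseteq D_v$ is connected for every child $w$ of
$v$. List the triangles at $v$ in their order around $v$. If $v$ has a
parent, then $v$ is interior, and we begin and end the list on the two
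sides of the edge to the parent. So two consecutive triangles share an
edge $vw$, where $w$ is not the parent of $v$. If $vw\notin E^F$, they
are adjacent in $D_v$. Otherwise $w$ is a child of $v$, and both lie
in $D_w$. Hence all triangles at $v$ lie in one component of $D_v$.
For every child $w$, the graph $D_w$ contains one of these triangles,
and the claim follows. Since $\Delta$ is connected and adjacent
vertices lie in a common triangle, $D$ is connected as well.

Suppose that $\Delta$ has $n$ vertices, $e$ edges, and $f$ triangles,
and that $b$ vertices, and thus $b$ edges, lie on the boundary. The
forest $F$ has at least $n-b-1$ edges. All of them are interior,
because both ends of a boundary edge are roots. By Euler's formula,
\[
|E^D|\le e-b-(n-b-1)=f-\chi(S)+1=(f-1)+\gamma(S).
\]
So deleting at most $\gamma(S)$ edges from $D$ leaves a spanning tree
$T$. Let $Z$ be the union of the root paths of both ends of all edges
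of $\Delta$ crossed by a deleted edge. For a triangle $t$, let $B_t$
be the union of $Z$ and the root paths of the three corners of $t$.

Every edge of $\Delta$ lies in a triangle and therefore in a block. A
vertex of $Z$ lies in all blocks. If $v\notin Z$, then no edge of
$D_v$ has been deleted. Thus $D_v$ is a subtree of $T$, and its nodes
are precisely the $t$ with $v\in B_t$.
\end{proof}

\sus{Almost embeddable graphs}
The following is the definition of \cite{gro}, except that the width
of the vortices is a separate parameter.

\begin{defn}\label{def:ae}
Let $S$ be a surface with boundary cycles $C_1,\ldots,C_\kappa$. A
graph $G$ is \emph{almost embeddable in $S$ with width $k$} if
$G=G_0\cup G_1\cup\dots\cup G_\kappa$, where the subgraphs may be
empty and
\begin{itemize}
\item[--] $G_0$ is drawn in $S$ without crossings and meets the
  boundary only in vertices; those on $C_i$ are
  $x^i_1,\ldots,x^i_{m_i}$, in this cyclic order;
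\item[--] $G_1,\ldots,G_\kappa$ are pairwise disjoint, and
  $V^{G_0}\cap V^{G_i}=\{x^i_1,\ldots,x^i_{m_i}\}$ for $i\ge1$;
\item[--] for $i\ge 1$, the \emph{vortex} $G_i$ has a
  path-decomposition $B^i_1,\ldots,B^i_{m_i}$ of width at most $k$
  with $x^i_j\in B^i_j$ for all $j$.
\end{itemize}
\end{defn}

\begin{prop}\label{prop:main}
  Let $G$ be almost embeddable in $S$ with width $k$, and let
  $q:=2\gamma(S)+3$. Let $H$ be a connected minor of $G$ and
  $c\in V^H$. Then $H$ has a tree-decomposition in which every block
  is covered by $q$ shortest paths of $H$ starting at $c$ together
  with at most $q(k+1)$ further vertices.
\end{prop}

\begin{proof}
Subdividing edges of $G_0$ preserves the hypotheses, so we may assume
that $G_0$ is a subgraph of a triangulation $\Delta$ of $S$. Let
$h(x)$, for $x\in V^H$, be the branch sets of $H$ in $G$, and let $W$
be their union.

\medskip
In a first step, we represent $H$ in $\Delta$. With every $u\in V^G$
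we associate a connected set $A_u\subseteq V^\Delta$. If $u$ lies in
no vortex, let $A_u:=\{u\}$. If $u$ lies in the vortex $G_i$, in the
blocks $B^i_j,B^i_{j+1},\ldots,B^i_l$, let $A_u$ be the set of
vertices of $\Delta$ on the arc of $C_i$ that runs from $x^i_j$
through $x^i_{j+1},x^i_{j+2},\ldots$ to $x^i_l$. These sets have three
properties.
\begin{enumerate}
\item[(1)] If $uu'\in E^G$, then $A_u$ and $A_{u'}$ touch. For an edge
  of $G_0$ this holds because $u\in A_u$ and $u'\in A_{u'}$. An edge
  of $G_i$ lies in some $B^i_j$, and then both sets contain $x^i_j$.
\item[(2)] A boundary vertex lies in at most $k+1$ of the sets $A_u$.
  Indeed, if the last attachment vertex at or before it is $x^i_j$,
  then it lies in $A_u$ only if $u\in B^i_j$. (If $m_i=0$, then no
  $A_u$ meets $C_i$.)
\item[(3)] An interior vertex $v$ lies in $A_u$ only if $u=v$.
\end{enumerate}
For $x\in V^H$ let $U_x:=\bigcup_{u\in h(x)}A_u$. By (1), the sets
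$U_x$ satisfy the hypotheses of Lemma~\ref{lem:transfer}.

\medskip
In a second step, we choose the forest. Take a spanning tree of each
branch set. For each edge $xy$ of a breadth-first search tree of $H$
rooted at $c$, add one edge of $G$ between $h(x)$ and $h(y)$. The
result is a tree $R\subseteq G$ with vertex set $W$, which we root at
some $o\in h(c)$. By construction:
\begin{enumerate}
\item[(4)] The branch sets met by a path of $R$ that ends in $o$ are
  those of the vertices of a shortest path of $H$ that ends in $c$.
\end{enumerate}

Call an interior vertex of $\Delta$ \emph{active} if it belongs to
$W$, and \emph{idle} otherwise. The roots of $F$ are all boundary
vertices, and also $o$ if $o$ is active. There is at least one root,
since $G=G_0$ if $S$ has no boundary. Every active vertex $v\ne o$
receives the same parent in $F$ as in $R$. This is possible because
$v$ lies in no vortex, so that its edge to this parent belongs to
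$G_0\subseteq\Delta$. The parent is again active or on the boundary,
and no cycle arises because $R$ is a tree. Finally, as $\Delta$ is
connected, we can attach the idle vertices one at a time, each as a
child of a vertex already present. This yields a boundary forest $F$.

\medskip
In a third step, we count. Let $Q$ be a root path of $F$. By (2) and
(3), its root lies in at most $k+1$ of the sets $U_x$. Its other
vertices are interior. By (3), an idle vertex lies in no $U_x$, and an
active vertex lies only in the $U_x$ of its own branch set. Once $Q$
reaches an active vertex, it follows $R$ towards $o$ until it ends. So
by (4), the set $\{x\mid U_x\cap Q\neq\emptyset\}$ is covered by one
shortest path starting at $c$ and at most $k+1$ further vertices.

Lemma~\ref{lem:forest} provides a tree-decomposition of $\Delta$ whose
blocks are unions of at most $q$ root paths. Lemma~\ref{lem:transfer}
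turns it into the desired tree-decomposition of $H$.
\end{proof}

\begin{cor}\label{cor:ltw}
  Let $G$ be almost embeddable in $S$ with width $k$. Then for all
  $H\preceq G$ and $r\ge0$ we have
  \[
  \ltw^H(r)<(2\gamma(S)+3)(r+k+2)
  \quad\text{and}\quad
  \ltw^H(r)\le(2\gamma(S)+3)(k+3)\,r.
  \]
\end{cor}

\begin{proof}
For $c\in V^H$, the subgraph of $H$ induced on $N_r(c)$ is a connected
minor of $G$ in which every shortest path starting at $c$ has at most
$r+1$ vertices. So Proposition~\ref{prop:main} gives the first
inequality. The second follows from it for $r\ge1$, and it is trivial
for $r=0$.
\end{proof}

\begin{rem}
In the first bound, the coefficient of $r$ does not depend on the
width of the vortices. Moreover, a shortest path starting at $c$ has
at most one vertex at each distance from $c$. Applied to each
component, Proposition~\ref{prop:main} therefore shows that every
minor of $G$ has layered tree-width, in the sense of \cite{dmw}, at
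most $(2\gamma(S)+3)(k+2)$.
\end{rem}

\section{Graphs with excluded minors}\label{sec:min}
Let $\mathcal A(S,k,\mu)$ be the class of graphs that become almost
embeddable in $S$ with width $k$ when some set of at most $\mu$
vertices is deleted. We use the structure theorem in the following
form (cf.\ \cite[Theorem~4.1]{gro}).

\begin{theo}[Robertson and Seymour \cite{GMXVI}]\label{theo:rs}
  For every $n$ there are $k,\mu\in\mathbb N$ and surfaces $S,S'$ such
  that every graph without a $K_n$ minor has a tree-decomposition over
  $\mathcal A(S,k,\mu)\cup\mathcal A(S',k,\mu)$.
\end{theo}

As in \cite{gro}, let
\begin{align*}
\mathcal L(\lambda)&:=\big\{G\;\big|\;\ltw^H(r)\le\lambda r
  \text{ for all }H\preceq G\text{ and }r\ge0\big\},\\
\mathcal L(\lambda,\mu)&:=\big\{G\;\big|\;G\setminus X\in\mathcal L(\lambda)
  \text{ for some }X\subseteq V^G\text{ with }|X|\le\mu\big\}.
\end{align*}

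\begin{theo}[Grohe {\cite[Theorem~4.2]{gro}}]\label{theo:main}
  For every class $\mathcal C$ of graphs with an excluded minor there
  are $\lambda,\mu\in\mathbb N$ such that every graph in $\mathcal C$
  has a tree-decomposition over $\mathcal L(\lambda,\mu)$.
\end{theo}

\begin{proof}
Choose $n$ such that no graph in $\mathcal C$ has a $K_n$ minor, and
take $k,\mu,S,S'$ from Theorem~\ref{theo:rs}. Let
$\gamma:=\max\{\gamma(S),\gamma(S')\}$ and
$\lambda:=(2\gamma+3)(k+3)$. By Corollary~\ref{cor:ltw}, both
$\mathcal A(S,k,\mu)$ and $\mathcal A(S',k,\mu)$ are contained in
$\mathcal L(\lambda,\mu)$.
\end{proof}

\section{Further research}
The passage from Theorem~\ref{theo:rs} to Theorem~\ref{theo:main} is
now elementary. It keeps $\mu$ unchanged and gives a $\lambda$ that is
quadratic in the other parameters. The question from \cite{gro}
remains whether Theorem~\ref{theo:main} can be proved without
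Theorem~\ref{theo:rs}. For classes that exclude an apex graph this is
possible \cite{hw}, and there no vertices have to be deleted. In
general, what is missing is a direct way of finding the bounded set of
vertices to delete from each torso.

\end{document}
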